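\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Route}{\mathsf{Route}}
\newcommand{\Gate}{\mathsf{Gate}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The sharp decay of correlations for percolation\\ under a local isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dependent site percolation on graphs that have polynomial growth of degree $d_u$ and satisfy a local isoperimetric inequality of dimension $d_i>1$.
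We prove that polynomial decay of correlations, with any exponent $\alpha>(d_u-d_i)/(d_i-1)$, forces an infinite cluster at high density.
For all $d_i<d_u$ we show that this fails at the threshold.
This gives the optimal range in the existence part of a theorem of Teixeira.
On doubling graphs we also obtain uniqueness in the whole range, and the optimal tail exponent for the diameter of finite clusters.
For independent percolation, we show that the recent summability criterion for $p_c<1$ cannot be weakened, even under polynomial growth and local isoperimetry.

\medskip\noindent{\it Math. Subject Classification:} 60K35, 82B43, 05C40.
\end{abstract}

\section{Introduction}

Benjamini and Schramm \cite{BS} asked whether isoperimetric dimension larger than one implies $p_c<1$.
Teixeira \cite{Te} proved this for graphs of polynomial growth in which every ball satisfies an isoperimetric inequality, and his theorem also covers percolation with long range correlations.
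For independent percolation on graphs of bounded degree the question has now been settled, see \cite{Cut,HST}.
Those proofs rely on the exponentially small probability that a large cutset is closed, and such a bound is not available when correlations decay polynomially.
In this paper we determine exactly how much dependence the geometry can withstand.

We keep the hypotheses of \cite{Te}.
Let $G=(V,\mathcal E)$ be infinite, connected and locally finite.
For $A\subseteq B\subseteq V$, let $\partial_BA$ be the set of edges joining $A$ to $B\setminus A$.

\begin{definition}
The graph $G$ satisfies $\mathcal V_u(d_u,c_u)$ if $|B(x,r)|\le c_ur^{d_u}$, and $\mathcal V_l(d_l,c_l)$ if $|B(x,r)|\ge c_lr^{d_l}$, for all $x\in V$ and $r\ge1$.
It is \emph{doubling} if the ratio $|B(x,2r)|/|B(x,r)|$ is bounded.
It satisfies the \emph{local isoperimetric inequality} $\mathcal L(d_i,c_i)$ if
\begin{equation}\label{e:L}
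|\partial_BA|\ge c_i|A|^{(d_i-1)/d_i}\quad\text{for every ball $B$ and every $A\subseteq B$ with $|A|\le|B|/2$.}
\end{equation}
\end{definition}

\begin{definition}
A law $\PP$ on $\{0,1\}^V$ satisfies the \emph{decoupling inequality} $\mathcal D(\alpha,c_\alpha)$ if
\begin{equation}\label{e:D}
\PP(\mathcal G\cap\mathcal G')\le\PP(\mathcal G)\PP(\mathcal G')+c_\alpha r^{-\alpha}
\end{equation}
whenever $r\ge1$, the events $\mathcal G,\mathcal G'$ are decreasing, $\mathcal G$ depends only on a ball $B(x,r)$, and $\mathcal G'$ depends only on $V\setminus B(x,2r)$.
\end{definition}

Put
\[
\gamma=\frac{d_i(d_u-1)}{d_i-1},\qquad \alpha_c=\gamma-d_u=\frac{d_u-d_i}{d_i-1},\qquad \eps_*=\frac{\alpha-\alpha_c}{\gamma}.
\]
Theorem~1.9 of \cite{Te} gives a unique infinite cluster at high density when $\alpha>\gamma d_u-d_l$.
Our main result is the following, where $\mathcal C_x$ is the open cluster of $x$.

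\begin{theorem}\label{t:main}
Let $G$ satisfy $\mathcal L(d_i,c_i)$ with $d_i>1$, $\mathcal V_u(d_u,c_u)$ and $\mathcal V_l(d_l,c_l)$, and let $\alpha>\alpha_c$.
There is $p_*<1$, depending only on the constants in the hypotheses, such that the following holds whenever $\PP$ satisfies $\mathcal D(\alpha,c_\alpha)$ and $\inf_x\PP[x\text{ is open}]>p_*$.
\begin{enumerate}[\quad a)]
\item Almost surely there is an infinite open cluster.
\item If $G$ is doubling, or if $\alpha>\gamma d_u/d_l-d_u$, then this cluster is almost surely unique.
Set $\chi_*=d_l\eps_*$ in the first case and $\chi_*=d_l(1+\eps_*)-d_u$ in the second.
For each $\chi\in(0,\chi_*)$, with $p_*$ depending also on $\chi$,
\begin{equation}\label{e:tail}
\sup_{x\in V}\PP[R\le\diam\mathcal C_x<\infty]\le CR^{-\chi}\qquad\text{for all }R\ge1.
\end{equation}
\end{enumerate}
\end{theorem}

The lower volume bound always holds with $d_l=d_i$, see Lemma~2.4 of \cite{Te}, and then both parts improve on the range of \cite{Te}.
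If $d_i=d_u=d$, the condition $\alpha>d(d-1)$ becomes $\alpha>0$.
If $d_i=d_l=2$ and $d_u=3$, the condition $\alpha>10$ becomes $\alpha>1$ for existence, and $\alpha>3$ for uniqueness without doubling.
Product measures satisfy \eqref{e:D} for every $\alpha$, so the Bernoulli result of \cite{Te} is also a special case.

\subsection{Optimality}

The threshold $\alpha_c$ and the exponent $\chi_*$ of the doubling case are best possible.

\begin{theorem}\label{t:sharp}
For all real $1<d_i<d_u$ there is a doubling graph satisfying $\mathcal L(d_i,c_i)$, $\mathcal V_u(d_u,c_u)$ and $\mathcal V_l(d_i,c_l)$, for suitable constants, with the following property.
For each $\alpha\ge\alpha_c$ there is $c_\alpha$ such that, for every $\xi\in(0,1/2)$, some law $\PP$ satisfies $\mathcal D(\alpha,c_\alpha)$, opens each vertex with probability at least $1-\xi$, and behaves as follows.
\begin{enumerate}[\quad a)]
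\item If $\alpha=\alpha_c$, all clusters are almost surely finite.
\item If $\alpha>\alpha_c$, some vertex $o$ has $\PP[R\le\diam\mathcal C_o<\infty]\ge c\,\xi R^{-d_i\eps_*}$ for all $R\ge1$.
\end{enumerate}
\end{theorem}

The same family of graphs shows how far \eqref{e:L} can be relaxed for independent percolation.
Say that $G$ has \emph{local profile} $\psi$ if \eqref{e:L} holds for nonempty $A$ with right-hand side $c\,\psi(|A|)$, for some $c>0$.

\begin{theorem}\label{t:profile}
Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\psi(n)/\sqrt n$ nonincreasing.
If $\sum_k1/\psi(2^k)=\infty$, then some doubling graph with at most quadratic growth has local profile $\psi$ and $p_c=1$ for Bernoulli site percolation.
\end{theorem}

Conversely, if the series converges, every graph of bounded degree with local profile $\psi$ has $p_c<1$.
This follows from Theorem~1.1 of \cite{HST} and the comparison of bond and site percolation in \cite{GS}.
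So the summability criterion is exact, and in particular a logarithmic profile does not suffice.

\subsection{Previously known results}

For Bernoulli percolation on graphs of bounded degree, the question of \cite{BS} was answered for $d_i>4$ in \cite{DGRSY} and for $d_i>2$ in \cite{EST}.
The case $d_i>1$ is proved in \cite{Cut} by counting cutsets with a random contraction algorithm.
Hartarsky, Severo and Teixeira \cite{HST} give an account of that argument and extend it to weighted graphs.

For dependent percolation the closest works are \cite{Te} and the paper of Candellero and Teixeira \cite{CT}.
The latter treats roughly transitive graphs under the usual isoperimetric inequality, for large $\alpha$.
It assumes the stronger, conditional form of \eqref{e:D}, in which the error term is multiplied by $\PP(\mathcal G')$.
The proof of Lemma~4.2 in the arXiv version of \cite{Te} also uses that form.
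The difference matters: by Theorem~\ref{t:sharp}\,b), the tails of arbitrary polynomial order stated in Theorem~1.9 there cannot hold under \eqref{e:D} alone.
We use only \eqref{e:D}, and our optimality claims refer to it.

Our geometric construction adapts the boundary-linked expander hierarchies of Goranci, R\"acke, Saranurak and Tan \cite{GRST}, which go back to R\"acke \cite{Ra}.
Routing along short paths in expanders is due to Leighton and Rao \cite{LR}.
Our examples are wedge-shaped discrete versions of Laakso's spaces \cite{La}.

\subsection{Idea of the proof}

A region of volume $v$ carries a flow of strength about $v^{1-1/d_i}$, along paths of length about $v^{1/d_i}$.
A ball of radius $s$ can intercept only $s^{d_u-1}$ units of it.
Hence a closed cut cannot be confined to one ball if $s^{d_u-1}\ll v^{1-1/d_i}$.
On the other hand, applying \eqref{e:D} once in each $s$-ball along a path produces a total error $v^{1/d_i}s^{-1-\alpha}$.
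Some $s$ satisfies the first requirement and makes this error small exactly when $\alpha>\alpha_c$.

The error is only polynomially small, so we cannot sum over cuts.
Instead, we decompose the flow into a hierarchy of random paths, called gates, losing only an arbitrarily small power of $v$ in congestion.
A closed cut blocks a chain of nested gates.
The chain can be chosen so that its last gate is blocked inside one ball, while the others stay blocked when that ball is ignored.
Decoupling these two events yields a contracting inequality for the expected weight of such chains.

Section~\ref{s:notation} contains preliminaries and Section~\ref{s:cells} builds the gates.
The renormalization is carried out in Section~\ref{s:renorm}.
The three theorems are proved in Section~\ref{s:proofs}, and Section~\ref{s:open} lists what remains open.

\section{Notation and preliminary results}\label{s:notation}

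Until the end of Subsection~\ref{ss:main} we assume the hypotheses of Theorem~\ref{t:main}.
Degrees are at most $\Delta=c_u$, and $d_i,d_l\le d_u$.
We write $\partial S$ for the edge boundary of $S$, $e(S,T)$ for the number of edges between $S$ and $T$, and $B(U,r)$ for the $r$-neighborhood of $U$.

Let $\delta=1-1/d_i$, so that $\eps_*=(1+\alpha)\delta/(d_u-1)-(1-\delta)$.
Fix $\eps\in(0,\eps_*)$, and then $\sigma<\delta/(d_u-1)$ with $\eps<(1+\alpha)\sigma-(1-\delta)$.
Since $d_i\le d_u$, we have $\sigma<1-\delta$ and $\sigma d_u<1$.
Put $a=\sigma/2$ and take $\eta>0$ so small that
\begin{gather}
\sigma d_u<1-\eta,\qquad \sigma(d_u-1)<(1-\eta)(\delta-3\eta),\qquad 4\eta<a^4\eps,\label{e:eta1}\\
\eps+5\eta<(1+\alpha)\sigma-(1-\delta)<\alpha\sigma.\label{e:eta2}
\end{gather}
Finally let $\zeta=\eta^2/8$.
The positive constants $c,C$ may change from line to line.
They depend only on these exponents and on the constants in the hypotheses.

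The first lemma replaces the doubling property in covering arguments.

\begin{lemma}\label{l:cover}
Fix $\Lambda\ge1$, on which $C$ may depend.
For $s\ge C$ there are $\mathcal N\subseteq V$ and radii $\rho_y\in[s,Cs]$ such that the balls $B(y,\rho_y)$, $y\in\mathcal N$, cover $V$.
Moreover $\mathcal N$ splits into at most $Cs^\eta$ classes, within each of which the balls $B(y,\Lambda\rho_y)$ are disjoint.
\end{lemma}

\begin{proof}
Let $s_j=(10\Lambda)^js$.
By $\mathcal V_u$, for each $x$ there is $j\le\lceil d_u/\eta\rceil$ with $|B(x,5\Lambda s_j)|\le s^\eta|B(x,s_j/2)|$.
Among the vertices whose first such index is $j$, choose a maximal set with mutual distances larger than $s_j$, and give its points radius $s_j$.

Color these points greedily, in decreasing order of $|B(y,s_j/2)|$, so that points within distance $2\Lambda s_j$ get different colors.
The earlier points within that distance of $y$ carry disjoint balls of radius $s_j/2$.
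These are at least as large as that of $y$ and lie in $B(y,5\Lambda s_j)$.
Hence $s^\eta$ colors suffice for each $j$.
\end{proof}

A set $A\subseteq V$ is \emph{sealed in} $U$ if every edge of $\partial A$ with both ends in $U$ has a closed end.
The event that some member of a given family of sets is sealed in $U$ is decreasing and depends only on $U$.
Given $A$, let $f_r(x)=1$ if $A$ contains at least half of $B(x,r)$, and $f_r(x)=0$ otherwise.

\begin{definition}
Let $\theta_0=1/(4(\Delta+1)^2)$.
For a ball $B=B(x,r)$ of integer radius, the \emph{separation event} $\mathcal S(B)$ occurs if some $A$ sealed in $B(x,2r)$ has $\theta_0\le|A\cap B|/|B|\le1-\theta_0$.
\end{definition}

\begin{lemma}\label{l:compare}
Let $r\ge1$, $d(x,y)\le r$, $\rho,\rho'\in[0,r]$ and $n=|B(x,\rho)|\wedge|B(y,\rho')|\ge\rho\wedge\rho'$.
If some $A$ sealed in $B(x,5r)$ has $f_\rho(x)\ne f_{\rho'}(y)$, then $\mathcal S(B)$ occurs for some $B$ in a deterministic list.
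The listed balls have radius at most $2r$ and volume at least $n$, and at most $C$ of them have volume in any interval $[t,2t]$.
In particular, if $\PP[\mathcal S(B)]\le2|B|^{-\eps}$ for these balls, the event has probability at most $Cn^{-\eps}$.
\end{lemma}

\begin{proof}
Start from $B(y,\rho')$ and move the center to $x$ along a geodesic, increasing the radius by one at each step.
Then continue increasing the radius up to $\lfloor2r\rfloor$.
These balls are nested, and each step multiplies the volume by at most $(\Delta+1)^2$.
Extract a subsequence with the same first and last terms and with consecutive volume ratios in $[2,2(\Delta+1)^2]$, except that the last ratio may be smaller.
Do the same starting from $B(x,\rho)$.
In one of the two sequences, two consecutive balls have different majorities.
The larger one then satisfies $\mathcal S$.
\end{proof}

\section{Cells and gates}\label{s:cells}

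This section does not involve percolation.
Fix a ball $B$ with $|B|\ge2$.
For $x\in D\subseteq B$, let
\[
b_D(x)=|B|^{\delta-1}+e(\{x\},B\setminus D).
\]
We regard $b_D$ as a measure on $D$ and write $b(D)=b_D(D)$.
By \eqref{e:L} when $|D|\le|B|/2$, and by the first term otherwise,
\begin{equation}\label{e:b}
c|D|^\delta\le b(D)\le(\Delta+1)|D|.
\end{equation}
Also $b(T)=b_D(T)+e(T,D\setminus T)$ for $T\subseteq D$.

Call $D$ \emph{$L$-linked} if $b_D(T)\wedge b_D(D\setminus T)\le L\,e(T,D\setminus T)$ for all $T\subseteq D$.
By \eqref{e:L}, the ball $B$ is $C$-linked.
Given a partition of $D$ and $\lambda\ge1$, give each part $F$ the mass
\[
m(F)=b_D(F)+b(F)/\lambda.
\]
The partition is \emph{$(L,\lambda)$-good} if $m(T)\wedge m(D\setminus T)\le L\,e(T,D\setminus T)$ for every union $T$ of parts.
We always take $L\ge1$.

\begin{lemma}\label{l:tree}
There is a rooted tree of connected subsets of $B$, called \emph{cells}, with root $B$ and with the singletons as leaves, such that for every other cell $D$, and for the root:
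\begin{enumerate}[\quad a)]
\item the children of $D$ form an $(L,\lambda)$-good partition of $D$, with $L\le C\log^C(2|D|)$ and $\lambda\le C|D|^{2\zeta}$;
\item the descendants $C$ generations below $D$ have volume at most $|D|^{1/2}$.
\end{enumerate}
\end{lemma}

A cell may have a single child, which we treat as a different node of the tree.

\begin{proof}
We describe one round of the construction.
It applies to a set $U$ with $|U|\ge2$ that is $L_0$-linked, where $L_0=C_0\log^{C_0}(2|U|)$.
Let $\lambda=\lambda_0|U|^\zeta$, with $\lambda_0\ge5$ a large constant, and let $n=\lceil1/\zeta\rceil$.
Let $\mathcal P_0$ be the partition of $U$ into singletons.
For $1\le j\le n$, choose $\mathcal P_j$ among the coarsenings of $\mathcal P_{j-1}$ so as to minimize
\[
\sum_{D\in\mathcal P_j}\Phi\Big(b(D)+\frac1\lambda\sum_{F\in\mathcal P_{j-1},\,F\subseteq D}b(F)\Big),\qquad \Phi(x)=x\Big(2-\frac1{\log(3+x)}\Big).
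\]
Note that $x\le\Phi(x)\le2x$ and $0\le\Phi'\le3$.

Split some $D\in\mathcal P_j$ into two unions of parts of $\mathcal P_{j-1}$, of masses $m_1\le m_2$, joined by $k$ edges.
Minimality gives $\Phi(m_1+m_2)\le\Phi(m_1+k)+\Phi(m_2+k)$, and hence
\[
6k\ge m_1\Big(\frac1{\log(3+m_1)}-\frac1{\log(3+2m_1)}\Big).
\]
Thus $k\ge1$, and $k\ge cm_1/\log^2(3+m_1)$ if $m_1\ge1$.
So $\mathcal P_{j-1}$ induces a $(C\log^2(2|D|),\lambda)$-good partition of $D$.

Next let $T$ be a nonempty union of parts of $\mathcal P_n$, and let $t_j$ be the sum of $b(D)$ over the parts of $\mathcal P_j$ inside $T$.
Merging these parts cannot improve on $\mathcal P_j$, so $t_j\le2b(T)+2t_{j-1}/\lambda$.
By \eqref{e:b}, if $\lambda_0$ is large,
\[
t_n\le4b(T)+(2/\lambda)^n(\Delta+1)|U|\le5b(T).
\]
For the partition $\mathcal P_n$ of $U$ this gives $m(T)\le2b_U(T)+e(T,U\setminus T)$.
Hence that partition is $(2L_0+1,\lambda)$-good.

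We claim that a set $D$ with an $(L,\lambda)$-good partition into $L'$-linked parts is $(L+1)L'$-linked.
Given $T\subseteq D$ with $k=e(T,D\setminus T)$, let $T'$ be the union of the parts $F$ with $b_F(T\cap F)\ge b(F)/2$.
The total $b_F$-weight of the vertices that change side is at most $L'$ times the number of cut edges inside parts.
Therefore $e(T',D\setminus T')\le L'k$ and $|b_D(T)-b_D(T')|\le L'k$.
Goodness, applied to $T'$, proves the claim.

It follows that every part $D$ of every $\mathcal P_j$ is $(C\log^2(2|D|))^n$-linked, with $C$ independent of $C_0$.
In particular it is connected.
Choose $C_0$ so that this bound, and the one for $B$, are at most $C_0\log^{C_0}(2|D|)$.

Now start with $U=B$.
Keep the tree formed by $U,\mathcal P_n,\dots,\mathcal P_0$ down to the first parts of volume at most $|U|^{1/2}$, and start a new round in each of those that is not a singleton.
The cells whose children are defined in a given round have volume larger than $|U|^{1/2}$, which gives a).
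Part b) holds with $2(n+1)$ generations.
\end{proof}

By b), the height of the subtree below $D$ satisfies $\hgt(D)\le C\log\log(10|D|)$.
For a cell $D$ that is not a leaf, let $H_D$ be the multigraph obtained from the subgraph induced on $D$ by contracting each child and deleting loops.
Its edges are edges of $G$.

We use the multicommodity flow theorem of \cite{LR,LLR,AR} in the following form.
In a multigraph with $n$ vertices and unit capacities, suppose that the demand across each cut is at most the size of the cut.
Then all demands can be routed fractionally with congestion at most $C\log(2n)$.

\begin{lemma}\label{l:routing}
Let $v=|D|$.
There are a random child $Z$ of $D$ and, for each child $F$, a random walk $\gamma_F$ from $F$ to $Z$ in $H_D$, of length at most $Cv^{3\zeta}$, such that every edge $e$ satisfies
\[
\sum_Fm(F)\,E[\text{number of traversals of $e$ by $\gamma_F$}]\le Q_D:=C\log^C(2v).
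\]
\end{lemma}

\begin{proof}
We may assume that $D$ has at least two children.
Fix prices $p(e)\ge0$ with sum one.
By the minimax theorem, it suffices to find a deterministic $Z$, and walks of the allowed length, with $\sum_Fm(F)p(\gamma_F)\le Q_D$.

Let $\bar m$ be the total mass.
Since $\deg F\le\lambda m(F)$, the number $k_0$ of edges is at most $\lambda\bar m$.
Give each edge the length $p(e)+1/k_0$.
The demands $m(F)m(F')/(L\bar m)$ satisfy the cut condition, so the flow theorem provides $Z$ with
\[
\sum_Fm(F)\,\mathrm{dist}(F,Z)\le Q:=CL\log(2v).
\]
Call \emph{core} the set of children within distance $2Q/\bar m$ of $Z$.
It has mass at least $\bar m/2$.
Each of its members is joined to $Z$ by a walk of price at most $2Q/\bar m$ and of at most $2Q\lambda$ steps.

Let $\Pi=(L+2)/\min_Fm(F)$.
Let $u_k(F)$ be the least cost of a walk from $F$ with at most $k$ steps, where the cost is the price, plus $\Pi$ if the walk ends outside the core.
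Then $u_k$ vanishes on the core and decreases in $k$.
For an edge $e=FF'$,
\[
u_k(F)-u_k(F')\le p(e)+u_k(F)-u_{k+1}(F).
\]
Applying goodness to the level sets of $u_k$, we find that $I_k=\sum_Fm(F)u_k(F)$ satisfies
\[
I_k\le L\sum_{e=FF'}|u_k(F)-u_k(F')|\le L+L\lambda(I_k-I_{k+1}).
\]
Thus $I_{k+1}-L\le(1-1/(L\lambda))(I_k-L)$.
As $I_0\le\bar m\Pi\le Cv^C$, we get $I_k\le L+1$ for some $k\le CL\lambda\log(2v)$.
Then $u_k<\Pi$ everywhere, so the optimal walks end in the core.
Extend them to $Z$.
Their total weighted price is at most $L+1+2Q$.
\end{proof}

We now define three recursive random procedures, each of which lists vertices and edges of $G$.
Different calls use independent randomness.
We write $P$ for this auxiliary randomness, as opposed to $\PP$.

A child $F$ of $D$ is \emph{thick} if $|F|\ge|D|^{1-\eta}$.
Let $F(y)$ be the child containing $y$.
To \emph{follow} a walk in $H_D$ means to list each of its edges, and to call $\Route(y,F(y))$ for both ends $y$ of each edge.

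\begin{itemize}
\item $\Route(x,D)$, for $x\in D$.
If $D$ is a leaf, list $x$.
Otherwise call $\Route(x,F(x))$, sample $\gamma_{F(x)}$, stop it at its first thick child, and follow the stopped walk.
If a thick child $F$ was reached, call $\Gate(F,D)$.
\item $\Gate(F,D)$, for a thick child $F$.
Let
\[
m^*(F)=\sum_{F'}m(F')\,P[F\text{ is the first thick child on }\gamma_{F'}]\ge m(F).
\]
Sample $F'$, and the segment of $\gamma_{F'}$ up to $F$, in proportion to their contribution to $m^*(F)$.
Follow this segment backwards, and then follow a fresh copy of $\gamma_{F'}$.
The whole walk leads from $F$ to a child distributed as $Z$.
\item $\Gate(D)$, for $D$ not a leaf.
Sample $x$ from $b_D/b(D)$ and call $\Route(x,D)$.
\end{itemize}

Observe that $\Route(x,D)$ always lists $x$.
For a gate $g$ of either kind, put $D_g=D$, $v_g=|D|$ and $r_g=v_g^a$.
Let $\Gamma_g\subseteq D_g$ be the set of vertices it lists.
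For any call $g$, let $X_g(S)$ be the expected number of listed edges that belong to $\partial S$, counted with multiplicity.

Now run a gate $g$, but do not execute inner calls to gates, nor calls $\Route(y,F)$ with $|F|<r_g$.
The unexecuted calls are the \emph{pieces} of $g$.
Those of the second type are called \emph{terminal}, with \emph{cutoff} $r_g$.
A piece $h$ that is a gate has $r_g\le v_h\le v_g$.
Let $w(g,h)$ be the expected number of occurrences of $h$ among the pieces of $g$.
Then
\begin{equation}\label{e:add}
\sum_hw(g,h)X_h(S)\le X_g(S).
\end{equation}

\begin{lemma}\label{l:gates}
Let $g$ be a gate, $v=v_g$ and $S\subseteq V$.
\begin{enumerate}[\quad a)]
\item The gate $g$ has at most $Cv^\eta$ pieces.
\item Each edge is listed at most $Cv^{2\eta-\delta}$ times in expectation.
\item $P[\Gamma_g\text{ meets }S]\wedge P[\Gamma_g\text{ meets }V\setminus S]\le Cv^\eta X_g(S)$.
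\item If $|S|\le v/2$, then $P[\Gamma_g\text{ meets }S]\le Cv^{3\eta-\delta}|\partial S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $n(v)$ be the largest number of pieces that a route in a cell of volume at most $v$ can produce, for any cutoff.
A route calls at most one gate, at most one route in a thick child, and at most $Cv^{3\zeta}$ routes in other children.
Descending through the thick children gives
\[
n(v)\le Cv^{3\zeta}\log\log(10v)\,n(v^{1-\eta}).
\]
Since $3\zeta<\eta^2/2$, this implies $n(v)\le Cv^{\eta/2}$.
A gate has at most $Cv^{3\zeta}n(v)$ pieces.

b) Run each $\Route(x,D)$ with weight $b_D(x)$ and, in addition, each $\Gate(F,D)$ with weight $m^*(F)$.
Let $K(D)$ be the largest weighted expected number of listings of an edge.
The routes call $\Gate(F,D)$ with total weight at most $m^*(F)$.
By Lemma~\ref{l:routing}, each edge of $H_D$ therefore receives weight at most $5Q_D$.
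So $\Route(y,F)$ is called with weight at most $5Q_Db_F(y)$, for each child $F$.
Hence $K(D)\le5Q_D\max(1,\max_FK(F))$, and the bound on the height gives $K(D)\le Cv^\zeta$.
By \eqref{e:b}, both $b(D)$ and $m^*(F)\ge b(F)/\lambda$ are at least $cv^{\delta(1-\eta)-2\zeta}$.
This proves b).

c) Assign to each cell a \emph{side}, either $S$ or $V\setminus S$.
A leaf gets the side of its vertex.
Any other cell gets a side that its child $Z$ has with probability at least $1/2$.
We show by induction that a route or gate $h$ in $D$ lists a vertex outside the side of $D$ with probability at most $4^{\hgt(D)}X_h(S)$.
This implies c).

Let $t=4^{\hgt(D)-1}$.
Given a walk in $H_D$, let $\Sigma$ be $t$ times the expected number of edges of $\partial S$ listed when following it.
If $y$ is not on the side of $F(y)$, then $\Route(y,F(y))$ contributes at least one to $\Sigma$, by induction.
So when $\Sigma<1$, all the children on the walk have the same side, and a vertex outside that side is listed with probability at most $\Sigma$.

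Consider $h=\Gate(F,D)$.
If $F$ and $D$ have different sides, then $\Sigma\ge1$ with probability at least $1/2$, so $2tX_h(S)\ge1$.
Otherwise the probability in question is at most $E\Sigma$.
In both cases it is at most $2tX_h(S)$.

For $h=\Route(x,D)$, include the initial route in $\Sigma$, and add $2tX_{h'}(S)$ if a gate $h'$ is called.
If $x$ is on the side of $D$, the probability in question is at most $E\Sigma\le2tX_h(S)$.
If not, then $\Sigma\ge1$ whenever $Z$ has the side of $D$, so $4tX_h(S)\ge1$.
Averaging over $x$ handles $\Gate(D)$.

d) If the side of $D=D_g$ is $V\setminus S$, combine the bound just proved with b).
Otherwise $4^{\hgt(D)}X_{\Route(x,D)}(S)\ge1$ for all $x\in D\setminus S$.
Consequently
\[
c(v/2)^\delta\le b(D\setminus S)\le b_D(D\setminus S)+|\partial S|\le(4^{\hgt(D)}K(D)+1)|\partial S|\le Cv^\eta|\partial S|,
\]
and d) is trivial.
\end{proof}

\section{Separation events and renormalization}\label{s:renorm}

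Fix the construction of Section~\ref{s:cells} in every ball, together with a vertex $x_D$ in every cell $D$.
Write $r_D=|D|^a$.

A set $A\subseteq V$ induces labels in $\{0,1\}$, defined from the leaves upwards.
For a child $F$ of $D$, put
\[
\bar\ell(F)=\ell(F)\ \text{ if }|F|\ge r_D,\qquad \bar\ell(F)=f_{r_D}(x_F)\ \text{ otherwise}.
\]
Put $\ell(D)=1$ if $P[\bar\ell(Z)=1]\ge1/2$, and $\ell(D)=0$ otherwise.
Leaves fall under the second case, and thick children under the first.
We say that $A$ \emph{activates}
\begin{itemize}
\item $\Gate(F,D)$ if $\ell(F)\ne\ell(D)$;
\item $\Gate(D)$ if $b_D\{x:f_{r_D}(x)\ne\ell(D)\}\ge\theta_0b(D)/2$;
\item a terminal piece $\Route(y,F)$ with cutoff $r$ if $f_r(y)\ne\bar\ell(F)$, or if $f_r(y)\ne f_r(y')$ for a neighbor $y'$ of $y$.
\end{itemize}
The \emph{region} of a gate $h$ is $B(D_h,10r_h)$, and its \emph{base} is $x_{D_h}$.
The terminal piece above has region $B(y,10r)$ and base $y$.
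Let $\mathcal A_h$ be the event that some set sealed in the region of $h$ activates $h$.
Activation depends only on the part of $A$ in the region, which is connected.
So $\mathcal A_h$ requires a closed vertex there.

\begin{lemma}\label{l:cascade}
There is a constant $\theta_1>0$ such that, in every configuration in $\mathcal A_g$, the gate $g$ has with $P$-probability at least $\theta_1$ a piece $h$ for which $\mathcal A_h$ occurs.
\end{lemma}

\begin{proof}
Fix $A$ witnessing $\mathcal A_g$, and let $r=r_g$.
The region of each piece lies in that of $g$, so it suffices to find a piece activated by $A$.

Let $D$ be $D_g$ or a descendant of it, with $|D|\ge r$, and suppose that $f_r(x)\ne\ell(D)$.
We claim that $\Route(x,D)$ produces an activated piece with probability at least $2^{-k}$, where $k$ is the largest number of generations needed to go from $D$ to a volume less than $r$.

With probability at least $1/2$ we have $\bar\ell(Z)=\ell(D)$.
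On this event, compare successive labels along the stopped walk.
One of three things must happen.
\begin{enumerate}[\quad i)]
\item The walk stops at a thick child $F$ with $\ell(F)\ne\ell(D)$.
Then $\Gate(F,D)$ is activated.
\item An edge $yy'$ of the walk has $f_r(y)\ne f_r(y')$.
Then the terminal piece with base $y$ is activated.
\item A call $\Route(y,F)$ has $f_r(y)\ne\bar\ell(F)$.
If $|F|<r$, this call is an activated piece.
Otherwise $\bar\ell(F)=\ell(F)$, and induction applies.
\end{enumerate}
This proves the claim, and $k\le C$ by Lemma~\ref{l:tree}\,b).
The lemma follows for $g=\Gate(D)$.
For $g=\Gate(F,D)$, the walk ends with probability at least $1/2$ at a child with $\bar\ell(Z)\ne\bar\ell(F)$, and then ii) or iii) occurs.
\end{proof}

Fix a scale $v\ge2$ and consider only gates with $v_h\le v$.
Call $h$ \emph{small} if it is terminal or if $v_h<v^a$, and \emph{large} otherwise.
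By Lemma~\ref{l:tree}\,b), a sequence of large gates, each a possible piece of the previous one, has at most $H$ terms, for a constant $H$.
Choose an integer $J$, and then $N$, so that
\begin{equation}\label{e:JN}
\eta J>1+\eta H+\eps,\qquad (1-\eta)^N\le\tau_H,\qquad\text{where }\tau_l=(J+1)^{-l-1}.
\end{equation}

\begin{definition}
Let $U\subseteq V$ and $\tau\in(0,1]$.
A small $h$ is \emph{$\tau$-blocked in $U$} if $\mathcal A_h$ occurs and its base lies in $U$.
A large $h$ is \emph{$\tau$-blocked in $U$} if
\[
P[\text{some piece of $h$ is $\tau$-blocked in $U$}]\ge\tau\theta_1\Big(\frac{a\log v}{\log v_h}\Big)^N.
\]
We say that $h$ \emph{can be} blocked if it is blocked when all vertices are closed.
\end{definition}

The threshold above lies in $[\tau\theta_1a^N,\theta_1]$.
Being blocked in $U$ is a decreasing event, is monotone in $U$, and depends only on $B(U,11v^a)$.
Four further properties follow by induction on the pieces.

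\begin{enumerate}[\quad(B1)]
\item For a gate $h$, the event $\mathcal A_h$ implies that $h$ is $1$-blocked in $D_h$.
This comes from Lemma~\ref{l:cascade}.
\item If $h$ is $\tau$-blocked in a union of $k$ sets, then it is $\tau/k$-blocked in one of them.
This comes from the union bound for $P$.
\item If $h$ is large and $\tau\ge\tau_H$, then
\[
P[\Gamma_h\text{ meets }B(U,v^a)]\ge c\,P[\text{some piece of $h$ can be $\tau$-blocked in $U$}].
\]
In particular, the left side is at least $c$ if $h$ can be $\tau$-blocked in $U$.
Indeed, if a small piece occurs, then $\Gamma_h$ comes within distance $v^a$ of its base.
Large pieces are executed independently of the list of pieces, and the induction has at most $H$ levels.
\item Let $h$ be large with $v'=v_h\le v^{1-\eta}$, and let $\tau\ge\tau_H$.
If $h$ is $\tau$-blocked in $U$ at scale $v$, then it is $1$-blocked in $B(U,v^a)$ at scale $v'$.
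For gates that are large at scale $v$, the threshold at scale $v'$ is the lower one, by \eqref{e:JN}.
For gates that are small at scale $v$, use (B1) at scale $v'$.
\end{enumerate}

We can now state the main estimate.

\begin{proposition}\label{p:main}
There is $p_*<1$ such that, if $\inf_x\PP[x\text{ is open}]>p_*$, the following holds for all integers $v\ge2$.
\begin{enumerate}[\quad a)]
\item Let $g$ be a gate with $v_g=v$, and let $U_1,U_2,\dots$ be sets at mutual distances at least $v^\sigma\log v$.
Then, at scale $v$,
\[
\sum_j\PP[g\text{ is $1$-blocked in }U_j]\le v^{-\eps}.
\]
In particular $\PP[\mathcal A_g]\le v^{-\eps}$.
\item Every ball $B$ of volume $v$ has $\PP[\mathcal S(B)]\le2v^{-\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $v$.
A large constant $v_0$ is chosen first and $p_*$ afterwards.
The constants $c,C$ depend on neither.

At most $v$ of the sets $U_j$ meet $D_g$, and only these contribute.
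For $v\le v_0$, each event in the statement requires a closed vertex in a set of bounded size.
So both claims hold if $p_*$ is close to one.

Now let $v>v_0$ and $s=v^\sigma$.
Apply Lemma~\ref{l:cover} with $\Lambda=2\cdot10^{H+1}$, and put
\[
B_l(y)=B(y,10^{H+1-l}\rho_y),\qquad y\in\mathcal N,\ 0\le l\le H.
\]
Within one class, the balls $B_0(y)$ are at mutual distances at least $3s$.

\medskip\noindent{\bf Step 1: small pieces.}
We show that a small piece $h$ of a large gate satisfies
\begin{equation}\label{e:small}
\PP[\mathcal A_h]\le Cv^{-a^4\eps}.
\end{equation}
If $h$ is a gate, then $v_h\ge v^{a^2}$ and the induction hypothesis applies.
Otherwise $h=\Route(y,F)$, with cutoff $r\in[v^{a^2},v^a]$.
Balls of radius at most $2v^a$ have volume less than $v$, so the probability bound of Lemma~\ref{l:compare} is available.
It bounds the contribution of the neighbors of $y$ by $Cr^{-\eps}$.

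The parent $D$ of $F$ has $r^a\le r_D\le r$, and $F\subseteq B(y,r)$.
If $|F|<r_D$, Lemma~\ref{l:compare} bounds the contribution of $f_r(y)\ne\bar\ell(F)$ by $Cr^{-a\eps}$.
If $|F|\ge r_D$, then $f_r(y)\ne\ell(F)$ leaves two possibilities.
Either $\mathcal A_{\Gate(F)}$ occurs, which has probability at most $r^{-a\eps}$, or $f_{r_F}(x)\ne f_r(y)$ for at least half of the $x\in F$, weighted by $b_F$.
By Lemma~\ref{l:compare} and Markov's inequality, the latter has probability at most $Cr_F^{-\eps}\le Cr^{-a^2\eps}$.
This proves \eqref{e:small}.

\medskip\noindent{\bf Step 2: blocking inside one ball.}
Suppose that a large gate $h$ can be $\tau_l$-blocked in $B_l(y)$, and let $R$ be the radius of this ball.
By averaging over the radius, some ball $S=B(y,R')$ with $R'\in[2R,3R]$ has $|\partial S|\le Cs^{d_u-1}$.
By (B3), the set $\Gamma_h$ meets $S$ with probability at least $c$.
Lemma~\ref{l:gates}\,d) then gives $v_h\le Cs^{d_u}$ or $v_h^{\delta-3\eta}\le Cs^{d_u-1}$.
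By \eqref{e:eta1}, we conclude that $v_h\le v^{1-\eta}$.
In particular,
\begin{equation}\label{e:top}
\text{the gate $g$ cannot be $\tau_0$-blocked in any $B_0(y)$.}
\end{equation}
Moreover, every piece $h$ of a large gate satisfies
\begin{equation}\label{e:inside}
\sum_{y\in\mathcal N}\PP[h\text{ is $\tau_l$-blocked in }B_l(y)]\le Cv^{\eta-a^4\eps}.
\end{equation}
For small $h$ this follows from \eqref{e:small}, since the base lies in at most $Cs^\eta$ of the balls.
For large $h$ we may assume that $v_h\le v^{1-\eta}$.
Use (B4), and then the induction hypothesis a) for the sets $B(B_l(y),v^a)$ with $y$ in one class.
Their mutual distances are at least $s\ge v_h^\sigma\log v_h$.
So each class contributes at most $v_h^{-\eps}\le v^{-a\eps}$.

\medskip\noindent{\bf Step 3: robust chains.}
For $0\le k\le J$, say that $h$ is \emph{$k$-robust in $U$ at depth $l$} if it is $\tau_l$-blocked in
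\[
U\setminus\big(B_l(y_1)\cup\dots\cup B_l(y_k)\big)\qquad\text{for all }y_1,\dots,y_k\in\mathcal N.
\]
A small piece is never $k$-robust for $k\ge1$.
By (B2), with $\tau_{-1}=1$,
\begin{equation}\label{e:dich}
\parbox{0.8\textwidth}{if $h$ is $\tau_{l-1}$-blocked in $U$, then it is $k$-robust in $U$ at depth $l$, or it is $\tau_l$-blocked in $U\cap B_l(y)$ for some $y\in\mathcal N$.}
\end{equation}

A \emph{chain} is a sequence $\pi=(g_0,\dots,g_l)$ of large gates with $g_0=g$ and positive weight $W(\pi)=\prod_{i=1}^lw(g_{i-1},g_i)$.
Thus $l<H$.
The chain is \emph{$k$-robust in $U$} if each $g_i$ is $k$-robust in $U$ at depth $i$.
Define
\[
M_k=\sum_j\sum_\pi W(\pi)\,\PP[\pi\text{ is $k$-robust in }U_j].
\]
By \eqref{e:top} and \eqref{e:dich}, the sum in a) is at most $M_J$.
By Lemma~\ref{l:gates}\,a), we have $M_0\le Cv^{1+\eta H}$.

Let $k\ge1$, and suppose that $\pi=(g_0,\dots,g_l)$ is $k$-robust in $U_j$.
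The pieces $h$ of $g_l$ that are $\tau_l$-blocked in $U_j$ have total weight $\sum_hw(g_l,h)\ge c$.
By \eqref{e:dich}, each of them either extends $\pi$ to a longer $k$-robust chain or is blocked in a single ball.
Iterating this at most $H$ times, we obtain
\begin{equation}\label{e:tests}
M_k\le C\sum_{j,\pi,h,y}W(\pi)\,w(g_l,h)\,\PP(\mathcal G\cap\mathcal G'),
\end{equation}
where
\[
\mathcal G=\{h\text{ is $\tau_{l+1}$-blocked in }U_j\cap B_{l+1}(y)\},\quad
\mathcal G'=\{\pi\text{ is $(k-1)$-robust in }U_j\setminus B_l(y)\}.
\]
Here $k$-robustness of $\pi$ implies $\mathcal G'$ because $B_l(y)\subseteq B_i(y)$ for $i\le l$.

\medskip\noindent{\bf Step 4: decoupling.}
Let $R\ge s$ be the radius of $B_{l+1}(y)$.
Both $\mathcal G$ and $\mathcal G'$ are decreasing.
The first depends only on $B(y,2R)$, and the second only on $V\setminus B(y,9R)$.
Thus $\PP(\mathcal G\cap\mathcal G')\le\PP(\mathcal G)\PP(\mathcal G')+c_\alpha s^{-\alpha}$.
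By \eqref{e:inside} and Lemma~\ref{l:gates}\,a), the products contribute at most $Cv^{2\eta-a^4\eps}M_{k-1}$ to \eqref{e:tests}.

The error term is needed only when both events are nonempty.
We bound the total weight of such terms, for fixed $y$ and $l$.
At most one $U_j$ meets $B_{l+1}(y)$, because this ball has diameter at most $Cs$.
Choose $S=B(y,R')$, with $R'\in[2R,3R]$, so that $\partial S$ contains at most $C|D_g\cap B_0(y)|/s$ edges with both ends in $D_g$.

If $\mathcal G'$ is nonempty, then $g_l$ can be blocked outside $B_l(y)$.
By (B3), the set $\Gamma_{g_l}$ meets $V\setminus S$ with probability at least $c$.
Lemma~\ref{l:gates}\,c) then gives $P[\Gamma_{g_l}\text{ meets }S]\le Cv^\eta X_{g_l}(S)$.
Using (B3) again, and Lemma~\ref{l:gates}\,a), we get
\[
\sum_{h:\,\mathcal G\ne\varnothing}w(g_l,h)\le Cv^\eta\,P[\Gamma_{g_l}\text{ meets }S]\le Cv^{2\eta}X_{g_l}(S).
\]
Summing over the chains of depth $l$, by \eqref{e:add} and Lemma~\ref{l:gates}\,b),
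\[
\sum_\pi W(\pi)X_{g_l}(S)\le X_g(S)\le Cv^{2\eta-\delta}\,|D_g\cap B_0(y)|/s.
\]
Finally $\sum_y|D_g\cap B_0(y)|\le Cv^{1+\eta}$.
Altogether,
\[
M_k\le Cv^{2\eta-a^4\eps}M_{k-1}+Cv^{5\eta+1-\delta}s^{-1-\alpha}\le v^{-\eta}M_{k-1}+\tfrac14v^{-\eps},
\]
by \eqref{e:eta1} and \eqref{e:eta2}.
Together with \eqref{e:JN}, this gives $M_J\le v^{-\eta J}M_0+v^{-\eps}/2\le v^{-\eps}$.
Part a) follows, its last assertion by (B1).

\medskip\noindent{\bf Step 5: separation of balls.}
Let $|B|=v$, $r=v^a$ and $t=\theta_0/2$.
The radius of $B$ is at least $10r$.
Let $\mathcal H_x$ be the event that some $A$ sealed in $B(x,5r)$ has $1_A(x)\ne f_r(x)$.
Let $Y$ be the fraction of $x\in B$ for which $\mathcal H_x$ occurs.
Since $b_B$ is uniform,
\[
\mathcal S(B)\subseteq\mathcal A_{\Gate(B)}\cup\{Y\ge t\}.
\]

Put $q=\frac12t^{1+2\eps/\eta}$, and apply Lemma~\ref{l:compare} with $y=x$, $\rho=0$ and $\rho'=r$.
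The listed balls of volume above $v_0$ contribute at most $Cv_0^{-\eps}$.
The others contribute an amount that vanishes as $p_*\to1$.
So we may assume that $\PP[\mathcal H_x]\le q$.

Let $k=\lfloor\eta\log v/\log(1/t)\rfloor$.
The fraction of $B$ within distance $3s$ of $k$ given points is at most $Cks^{d_u}/v\le q$.
Expanding the moments of $Y$, and using \eqref{e:D} whenever the last point is farther than $3s$ from the others, we find
\[
\mathbb E[Y^i]\le2q\,\mathbb E[Y^{i-1}]+c_\alpha s^{-\alpha}\qquad\text{for }1\le i\le k.
\]
Hence $\PP[Y\ge t]\le(2q/t)^k+2c_\alpha v^\eta s^{-\alpha}\le v^{-\eps}$, by \eqref{e:eta2}.
Together with a), this proves b).
\end{proof}

\section{Proofs of main results}\label{s:proofs}

\subsection{Existence and uniqueness}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
a) Take concentric balls $B_1\subseteq B_2\subseteq\cdots$ with consecutive volume ratios in $[2,2(\Delta+1)^2]$.
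By Proposition~\ref{p:main} and the Borel--Cantelli lemma, almost surely $\mathcal S(B_n)$ fails for all large $n$.

Partition $V$ into open clusters and closed singletons.
Every union of parts is sealed in $V$.
So if $\mathcal S(B_n)$ fails, one part has density above $1-\theta_0$ in $B_n$, since otherwise a suitable union would witness $\mathcal S(B_n)$.
This part has density at least $\theta_0$ in $B_{n+1}$.
It is therefore the same for all large $n$, and it is an infinite cluster.

b) Let $\mathcal X(x,R)$ be the event that some $A$ sealed in $B(x,20R)$ has $f_R(x)=0$ and contains a path from $B(x,R)$ to $V\setminus B(x,2R)$.
Put $\omega(x,R)=1$ in the doubling case, and $\omega(x,R)=|B(x,20R)|R^{-d_u}$ in the other case.
Choose $\eps$ close to $\eps_*$, and then $\eta<\chi/3$ small, so that $\chi+2\eta$ is less than $d_l\eps$, respectively $d_l(1+\eps)-d_u$.
We prove by induction that
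\begin{equation}\label{e:X}
\PP[\mathcal X(x,R)]\le\omega(x,R)R^{-\chi}\qquad\text{for all }R\ge1.
\end{equation}
For bounded $R$ it suffices to increase $p_*$.

For large $R$, apply Lemma~\ref{l:cover} with $\Lambda=20$ and $s=cR$, so that all $\rho_y\le R/200$.
Let $\mathcal N'$ be the set of centers whose balls meet $B(x,2R+1)$.
A path witnessing $\mathcal X(x,R)$ meets two such balls, with centers $y,y'$ at distance at least $R/2$.
Either $f_{\rho_y}(y)\ne f_R(x)$ or $\mathcal X(y,\rho_y)$ occurs, and likewise for $y'$.
Apply Lemma~\ref{l:compare} with $r=3R$.
Apply also \eqref{e:D}, once for each $y$, to $\mathcal X(y,\rho_y)$ and the union of the events at the distant centers.
Since $d_l\eps<d_u\sigma\alpha<\alpha$, we obtain
\[
\PP[\mathcal X(x,R)]\le\Big(\sum_{y\in\mathcal N'}\PP[\mathcal X(y,\rho_y)]\Big)^2+C|\mathcal N'|R^{-d_l\eps}.
\]
In both cases,
\[
\omega\le C,\qquad\sum_{y\in\mathcal N'}\omega(y,\rho_y)\le CR^\eta\omega(x,R),\qquad R^{-d_l\eps}\le C\omega(y,\rho_y)R^{-\chi-2\eta}.
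\]
So $\PP[\mathcal X(x,R)]\le C\omega(x,R)(R^{2\eta-2\chi}+R^{-\chi-\eta})$, which proves \eqref{e:X}.

If two infinite clusters meet $B(x,R)$, then $\mathcal X(x,R)$ or $\mathcal S(B(x,R))$ occurs.
Letting $R\to\infty$ gives uniqueness.

Finally suppose that $4R<\diam\mathcal C_x<\infty$.
Either $\mathcal X(x,R)$ occurs, or $\mathcal C_x$ contains half of $B(x,R)$ but less than half of all large balls centered at $x$.
In the second case $\mathcal S(B_n)$ occurs for some $n$, in a sequence as in a) starting at $B(x,R)$.
This has probability at most $CR^{-d_l\eps}$, and \eqref{e:tail} follows.
\end{proof}

\subsection{The examples}

Let $(k_j)_{j\ge0}$ be a bounded sequence of positive integers, and let $\beta\in(0,1]$.
Constants may now depend on these data.
Put $K_n=k_0\cdots k_{n-1}$, $K(r)=K_{\lfloor\log_2r\rfloor}$ and $n(t)=\lfloor\beta\log_2t\rfloor$.

For each integer $t\ge1$, \emph{layer} $t$ consists of the pairs $(t,w)$ with $w\in\prod_{0\le j<n(t)}\{1,\dots,k_j\}$.
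Let $2^{\nu(t)}$ be the largest power of two dividing $t$.
Join $(t-1,w)$ to $(t,w')$ if $w_j=w'_j$ for all $j<n(t-1)$, except possibly $j=\nu(t)$.
This graph is connected and has bounded degree.

Say that the step from layer $t-1$ to layer $t$ \emph{refreshes} coordinate $\nu(t)$, and also any coordinate that it creates.
Moving to a uniform neighbor in the next layer resamples the refreshed coordinates.
Any $2^{j+1}$ consecutive steps refresh coordinate $j$, if it exists.
In particular, layer $t$ has diameter at most $Ct^\beta$.

\begin{lemma}\label{l:example}
For $z=(t,w)$ and $r\ge1$,
\[
|B(z,r)|\asymp r\kappa,\qquad\text{where }\kappa=K\big(r\wedge(t+r)^\beta\big).
\]
In particular the graph is doubling.
Suppose that $\psi>0$ is nondecreasing, that $\psi(n)/n$ is nonincreasing, and that $\kappa\ge c\,\psi(r\kappa)$ for all $z,r$.
Then the graph has local profile $\psi$.
\end{lemma}

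\begin{proof}
We may take $r$ to be an integer.
Moving forward from $z$ reaches at least $c\kappa$ vertices in each layer between $t+r/2$ and $t+r$.
This gives the lower bound.

If $r>t/2$, each layer meeting the ball has at most $C\kappa$ vertices.
If $r\le t/2$, let $T$ be the set of vertices in the layers $[t-r,t+r]$ that agree with $w$ in all coordinates not refreshed between these layers.
Then $B(z,r)\subseteq T$.
The refreshed coordinates are the existing $j\le\log_2r$, up to a bounded number of exceptions.
So each layer of $T$ has $\asymp\kappa$ vertices, and the upper bound follows.

Next we claim that
\begin{equation}\label{e:balanced}
\parbox{0.8\textwidth}{if $A$ and $V\setminus A$ both have density at least $\theta$ in $B(z,r)$, then $B(z,7r)$ contains at least $c\theta\kappa$ edges of $\partial A$.}
\end{equation}
Start at a uniform point of $B(z,r)$ and move to uniform neighbors in a prescribed direction.
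If $r\le t/2$, go back to layer $t-r$ and then forward to layer $t+r$.
If $r>t/2$, go forward to layer $2(t+r)$.
In both cases the endpoint is independent of the starting point, so the walk crosses $\partial A$ with probability at least $\theta$.

The moves carry uniform measure to uniform measure, on the layers of $T$ in the first case and on full layers in the second.
Full layers grow with $t$.
Hence each of the at most $Cr$ starting layers contributes at most $C/(r\kappa)$ to the probability of using a given edge.
This proves \eqref{e:balanced}.

We finish with a standard covering argument, as in \cite{HK}.
Let $B=B(o,R)$, and let $A\subseteq B$ be nonempty with $|A|\le|B|/2$.
Replacing $A$ by $B\setminus A$ if necessary, which only increases $|A|$, assume that $A$ has density at most $1/2$ in $B(o,R/10)$.

For $x\in A$, let $x=x_0,x_1,\dots,x_R$ follow a geodesic to $o$ and then stay there.
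Let $j\ge1$ be the first index at which $A$ has density at most $1/2$ in $B(x_j,j/10)$.
By doubling, both $A$ and its complement have density at least $c$ in $B(x_j,j/10+1)$.
The ball $Q_x=B(x_j,j)$ contains $x$ and lies in $B$.
It contains at least $c\,\psi(|Q_x|)$ edges of $\partial A$.
This follows from \eqref{e:balanced} if $j\ge30$, and from connectedness if $j<30$.

By Vitali's lemma and doubling, some disjoint subfamily of the balls $Q_x$ has total volume at least $c|A|$.
Subadditivity of $\psi$ then gives $|\partial_BA|\ge c\,\psi(|A|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Take $\beta=(d_i-1)/(d_u-1)=1/(1+\alpha_c)$, and choose $(k_j)$ so that $K_n\asymp2^{n(d_u-1)}$.
Then $cr^{d_i-1}\le\kappa\le Cr^{d_u-1}$.
Lemma~\ref{l:example}, with $\psi(n)=n^{1-1/d_i}$, gives all the geometric properties.

Independently for each $t$, close the whole of layer $t$ with probability $\xi t^{-\beta(1+\alpha)}$, and otherwise open all of it.
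A layer meeting both $B(z,r)$ and $V\setminus B(z,2r)$ has $t^\beta\ge cr$, and there are at most $2r+1$ such layers.
So the probability that one of them is closed is at most $Cr^{-\alpha}$.
Once these layers are forced open, the configurations in the two regions are independent.
This gives $\mathcal D(\alpha,c_\alpha)$, with $c_\alpha$ independent of $\xi$.

If $\alpha=\alpha_c$, layer $t$ is closed with probability $\xi/t$.
Infinitely many layers are then closed, and a) follows.
If $\alpha>\alpha_c$, layer $t$ is the first closed one with probability at least $c\,\xi t^{-\beta(1+\alpha)}$.
Let $o$ be the vertex of layer one, and sum over $t\ge R+2$.
This gives b), since $\beta(1+\alpha)-1=d_i\eps_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
Take $\beta=1$.
Since $1\le\psi(4n)/\psi(n)\le2$, we can choose $k_j\in\{1,2\}$ with $K_n\asymp\psi(4^n)$.
Then $\sum_n1/K_n=\infty$, $r\kappa\le Cr^2$ and $\kappa\asymp\psi(r^2)$.
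Lemma~\ref{l:example} gives the geometric properties.

An \emph{$n$-block} consists of the vertices in the layers $[i2^n,(i+1)2^n)$, for some $i\ge1$, with prescribed coordinates $j\ge n$.
All $n$-blocks are isomorphic.
Fix $p<1$, and let $q_n>0$ be the probability that no open path inside an $n$-block joins its first and last layers.
Each half of an $(n+1)$-block is a union of $k_n$ mutually nonadjacent $n$-blocks.
Therefore
\[
1-q_{n+1}\le(1-q_n^{k_n})^2.
\]
If $q_n\le1/2$, this gives $q_{n+1}\ge\frac32q_n^{k_n}$, that is,
\[
\frac{\log q_{n+1}}{K_{n+1}}\ge\frac{\log q_n}{K_n}+\frac{\log(3/2)}{K_{n+1}}.
\]
This cannot hold for all large $n$, because the left side is nonpositive and $\sum_n1/K_n=\infty$.
Hence $q_n>1/2$ for infinitely many $n$.

The layers $[2^n,2^{n+1})$ form a single $n$-block, and these blocks are disjoint for different $n$.
Almost surely infinitely many of them are not crossed, so every cluster is finite.
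\end{proof}

\section{Open questions and remarks}\label{s:open}

\begin{remark}
$(a)$ We have not been able to replace \eqref{e:L} in Theorem~\ref{t:main}\,a) by the usual isoperimetric inequality, as is now possible for independent percolation.
The obstruction is the estimate \eqref{e:small}.
It fails at an edge that is the only link between two large regions, since such an edge is cut with a probability that does not decay with the scale.

\medskip
$(b)$ For graphs that are not doubling, uniqueness remains open when $\alpha_c<\alpha\le\gamma d_u/d_l-d_u$.
This interval is empty if $d_l=d_u$.

\medskip
$(c)$ The graphs of Theorem~\ref{t:sharp} have $d_l=d_i$, and their laws are only shown to satisfy the additive inequality \eqref{e:D}.
A stronger lower bound on the volume, or the conditional decoupling of \cite{CT}, might lower the threshold.
\end{remark}

\end{document}
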